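\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Trapped surfaces, expanding universes and change of signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove singularity theorems for spacetimes which may change signature
in accordance with the Einstein equation. They require global
hyperbolicity and the null energy condition in the Lorentzian region, but
no symmetry, analyticity or matter model. A trapped surface which forms
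in gravitational collapse leads to an incomplete null geodesic that does
not end on the surface of signature change, wherever that surface lies.
The same holds in the past of an expanding closed universe which is not a
spherical space form. The trapping condition is sharp: we construct an
extremal black hole which satisfies the dominant energy condition and
whose future incompleteness is removed by a Riemannian core.
\end{abstract}

\section{Introduction}

The singularity theorems \cite{Pen,HE} predict incomplete causal
geodesics. If the metric is allowed to become Riemannian, as in the
no-boundary proposal \cite{HH}, this prediction loses its force, since a
geodesic which runs into the surface $\D$ of signature change is
incomplete in the Lorentzian region although nothing singular has
happened to it. The question is whether all incomplete geodesics can be
of this harmless kind. It has been studied under two junction conditions.
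\begin{itemize}
\item[(a)] The Einstein equation is imposed at $\D$, which makes $\D$
totally geodesic \cite{GH,Hay92,KKb}.
\item[(b)] The first and second fundamental forms of $\D$ are only
required to agree from both sides \cite{ESCH}.
\end{itemize}
Under (b) a Riemannian region can replace the Schwarzschild singularity
\cite{HSE}. We are concerned with (a), where the closest earlier work is
that of Kriele and Martin \cite{KM}. For analytic solutions with a scalar
field they showed that a signature changing solution is singular whenever
the associated Lorentzian solution is. They also excluded signature
change on the trapping horizon and on the event horizon of a black hole.
This leaves open signature change in the interior. Hirayama and Holdom
\cite{HiHo} studied that case for a perfect fluid with the symmetries of
the Schwarzschild solution, and found that the null energy condition
fails near $\D$. In cosmology, Hayward \cite{Hay93} observed that a closed
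universe cannot expand away from $\D$ if the strong energy condition
holds, an argument which does not apply to inflation. Recent work on
signature change at the horizon includes \cite{CDB,BCGS}. We know of no
result that treats the interior without symmetry, or inhomogeneous
cosmologies under the null energy condition alone.

We treat both cases. Nothing will be assumed about the position, topology
or completeness of $\D$, or about the Riemannian region away from $\D$.
The idea is to use $\D$ as a mirror. If the light rays leaving a trapped
surface meet no singularity, then their reflections return to the initial
hypersurface. There they cover the boundary of a certain set $B$, and they
are still converging. We show that this is impossible in two situations.

The ingredients are classical. The compactness argument is Penrose's
\cite{Pen}, and reflection in $\D$ appears in \cite{GH,KM,HiHo}. We compare
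areas as in Hawking's area theorem \cite{HE} (see \cite{Wall} for a related
use of minimal surfaces), and we use a second variation in the manner of
Frankel \cite{Fra}. Theorem \ref{bh} is modelled on the invisibility of
trapped surfaces from infinity \cite[section 9.2]{HE}. Minimal surfaces in
covering spaces were used for singularity theorems without signature
change in \cite{AG,GL}.

Section \ref{s2} sets up the reflection argument. Section \ref{s3} begins
with a theorem for area minimising trapped surfaces, which is applied to
cosmology in section \ref{s31}. Section \ref{s32} contains the theorem for
black holes and the extremal example. A variational lemma is proved in the
appendix.

\section{Reflection at the surface of signature change}\label{s2}

Spacetimes are four-dimensional. All we need from approach (a) is the
following property of the Lorentzian side.

\begin{definition}\label{junction}
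Let $(N,g)$ be a smooth, connected, time oriented Lorentzian manifold. A
\emph{future junction} of $N$ is the boundary $\D$ of a smooth manifold
with boundary $\bar N=N\cup\D$, such that each point of $\D$ lies in a
chart $(s,x^1,x^2,x^3)$, $s\le0$, with
\begin{equation}\label{gauss}
g=-ds^2+h_{ij}(s,x)\,dx^idx^j,\qquad \partial_sh_{ij}(0,x)=0 .
\end{equation}
Here $\partial_s$ is future directed, and $h$ is positive definite and
$C^2$ up to $s=0$. We allow $\D=\emptyset$. A future inextendible geodesic
of $N$ is \emph{singular} if it is future incomplete and has no endpoint
on $\D$. Past junctions and past singular geodesics are defined dually.
\end{definition}

Since $|s|$ is the distance to $\D$, the changes between such charts have
the form $(s,x)\mapsto(s,\tilde x(x))$ near $\D$.

For discontinuous signature change, (\ref{gauss}) is the junction
condition (a) itself. In the smooth description one considers a
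\emph{transverse type changing spacetime} $(M,g)$. This means that $g$ is
a smooth symmetric tensor, Riemannian or Lorentzian where $\det g\ne0$,
with $d(\det g)\neq0$ where $\det g=0$. The next lemma is essentially
known \cite{KKb,KM}. We include the computation because we need the $C^2$
regularity.

\begin{lemma}\label{local}
Let $(M,g)$ be a transverse type changing spacetime whose energy momentum
tensor has locally bounded components. Let $N$ be a time oriented
component of the Lorentzian region. Then the boundary of $N$ in $M$
consists of a future junction and a past junction.
\end{lemma}

\begin{proof}
By \cite[section 3.2]{KM}, boundedness of the energy momentum tensor
implies that the radical of $g$ is transverse to $\{\det g=0\}$. There are
then smooth local coordinates with $g=-t\,dt^2+h_{ij}(t,x)dx^idx^j$
\cite{KKa} (see also \cite{Laf}). For $t>0$ put $|s|=\frac23t^{3/2}$ and
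$K=\frac12\partial_sh$. The spatial part of the Einstein tensor is
\[
G_{ij}=G(h)_{ij}+\partial_sK_{ij}-(h^{kl}\partial_sK_{kl})h_{ij}+O(|K|^2).
\]
The map $X\mapsto X-(\tr X)h$ is invertible. Writing primes for
$\partial_t$, we conclude that
\[
\frac{h''}{2t}-\frac{h'}{4t^2}+O\Bigl(\frac{|h'|^2}{t}\Bigr)
\]
is bounded. Multiplying by $t^2$ gives $h'(0,x)=0$. The expression then
equals $h''(0,x)/4t+O(1)$, so $h''(0,x)=0$. Hence
$\partial_sh=\pm h'/\sqrt t$ is $t^{3/2}$ times a smooth function, and
$\partial_s^2h=h''/t-h'/2t^2$ is smooth in $(t,x)$. This gives
(\ref{gauss}) with the stated regularity, or its time reverse.
\end{proof}

In this situation a singular geodesic has no future endpoint in $M$ at
all, so that signature change does not resolve it.

From now on \emph{$N$ is globally hyperbolic and satisfies the null energy
condition}, $\Ric(k,k)\ge0$ for all null $k$. Cauchy surfaces are smooth
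and spacelike. Except in section \ref{s31}, $\D$ is a future junction.

Let $\hat N=N\cup\D\cup N^*$ be the double of $\bar N$, with the time
orientation of $N^*$ reversed, and write $p\mapsto p^*$ for the
reflection. By (\ref{gauss}) the metric of $\hat N$ is $C^2$, and it
satisfies the null energy condition. The usual causality theory is valid
for such metrics \cite{HE,Chr}. All futures and pasts will be taken in
$\hat N$.

A future directed causal curve crosses $\D$ at most once, and it does so
from $N$ to $N^*$. Let $\Sigma$ be a Cauchy surface of $N$. It is acausal
in $\hat N$. An inextendible causal curve through a point of $\bar N$
restricts to an inextendible causal curve of $N$, and so meets $\Sigma$.
Thus $\bar N$ lies in the domain of dependence of $\Sigma$, which is open
and globally hyperbolic. Consequently:
\begin{itemize}
\item[(C1)] $J^-(C)\cap\Sigma$ is compact for each compact
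$C\subset\bar N$;
\item[(C2)] $J^\pm(A)\cap\bar N$ is closed for each closed
$A\subset\Sigma$.
\end{itemize}
We do not claim that $\hat N$ is globally hyperbolic.

For a spacelike surface $P$ with null normal $k$ we write
$\chi_P(X,Y)=g(\nabla_Xk,Y)$ and $\theta_P(k)=\tr\chi_P$.

\begin{lemma}\label{var}
Let $\gamma:[0,b]\to\hat N$ be a future directed null geodesic which
starts orthogonally on a spacelike surface $S$.
\begin{itemize}
\item[(i)] If $\gamma(b)\notin I^+(S)$, then $S$ has no focal point along
$\gamma$ in $(0,b)$.
\item[(ii)] If $\gamma$ ends orthogonally on a spacelike surface $P$ with
$P\cap I^+(S)=\emptyset$, then
\[
\theta_S(\dot\gamma(0))-\theta_P(\dot\gamma(b))\ \ge\
\int_0^b\Ric(\dot\gamma,\dot\gamma)\,d\lambda .
\]
\end{itemize}
\end{lemma}

This is standard for smooth metrics. Appendix \ref{app} gives a proof for
$C^2$ metrics.

\begin{definition}
Let $A$ be a closed domain in a Cauchy surface $\Sigma$, with smooth,
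compact, non-empty boundary $S$. Let $k$ be a future directed null normal
field of $S$ which points out of $A$. We call $S$ \emph{outer trapped} if
$\theta_S(k)\le-c$ for a constant $c>0$. For $x\in S$, let $\gamma_x$ be
the maximal geodesic of $\hat N$ with $\dot\gamma_x(0)=k_x$.
\end{definition}

Neither $A$ nor $S$ need be connected, and $A$ need not be compact.
Consider the following regularity assumption.
\begin{itemize}
\item[(R)] Each $\gamma_x$ either reaches $\D$, or is defined and stays in
$N$ on $[0,2/c]$.
\end{itemize}
If (R) fails, then some $\gamma_x$ is singular and has affine length at
most $2/c$. The next lemma describes, under (R), the set of points from
which a signal can reach the future of $A$ no later than the change of
signature.

\begin{lemma}\label{mirror}
Let $S=\partial A$ be outer trapped and assume {\rm(R)}. Let $\Sigma_0$ be
a Cauchy surface with $A\subset J^+(\Sigma_0)$, and put
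\[
B=\Sigma_0\cap J^-\bigl(J^+(A)\cap\bar N\bigr).
\]
\begin{itemize}
\item[(i)] $B$ is the union of the closed set $\Sigma_0\cap J^-(A)$ and a
compact set.
\item[(ii)] A point $y\in\Sigma_0$ is interior to $B$ if
$y\in J^-(J^+(A)\cap N)$ or if $y^*\in I^+(A)$.
\item[(iii)] If $y\in\partial B$, then $y^*\notin I^+(A)$, and
$y^*=\gamma_x(b)$ for some $x\in S$ and $b>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the set of points $\gamma_x(\lambda)$, $\lambda\geq0$, which
lie in $\bar N\setminus I^+(A)$. A causal curve from $A$ to a point
outside $A\cup I^+(A)$ must be an outgoing null geodesic orthogonal to
$S$. Hence
\begin{equation}\label{front}
\bigl(J^+(A)\setminus I^+(A)\bigr)\cap\bar N=A\cup H .
\end{equation}

We first show that $H$ is compact. Let $\gamma_{x_j}(\lambda_j)\in H$. By
Lemma \ref{var}(i) and the Raychaudhuri inequality
$\dot\theta\le-\theta^2/2$ we have $\lambda_j\le2/c$. So we may assume
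$x_j\to x$ and $\lambda_j\to\lambda\le 2/c$. If $\gamma_x$ reached $\D$
before the parameter $\lambda$, it would enter $N^*$ before $\lambda$.
For large $j$, $\gamma_{x_j}$ would then enter $N^*$ before $\lambda_j$,
which is impossible. By (R), $\gamma_x(\lambda)$ is therefore defined. It
is the limit of our sequence, and it lies in $H$ because
$\bar N\setminus I^+(A)$ is closed.

(i) Let $y\in B$ and choose a causal curve from $y$ to
$J^+(A)\cap\bar N$. By (C2) it has a first point in this set. That point
is not in the open set $I^+(A)$, because $\Sigma_0$ is achronal and so
$y\notin I^+(A)$. By (\ref{front}),
\begin{equation}\label{B}
B=\Sigma_0\cap\bigl(J^-(A)\cup J^-(H)\bigr).
\end{equation}
Now apply (C1) and (C2).

(ii) It suffices to find $q\in J^+(A)\cap\bar N$ with $y\in I^-(q)$. In
the first case $y\in J^-(p)$ with $p\in J^+(A)\cap N$, and any
$q\in I^+(p)\cap N$ will do. In the second case let $q$ be the point where
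a timelike curve from $A$ to $y^*$ crosses $\D$. Reflecting the part of
the curve after $q$ shows that $y\in I^-(q)$.

(iii) By (ii), $y^*\notin I^+(A)$. Since $B$ is closed, (\ref{B}) gives
$y\in J^-(p)$ for some $p\in A\cup H$, and $p\notin N$ by (ii). So
$p\in H\cap\D$, and $p$ lies on some $\gamma_x$. Follow $\gamma_x$ to $p$,
and continue along the mirror image of a causal curve from $y$ to $p$.
This is a causal curve from $A$ to $y^*\notin I^+(A)$. It is therefore an
unbroken null geodesic up to parametrisation, namely $\gamma_x$.
\end{proof}

\section{Spacetime singularities}\label{s3}

Write $|\cdot|$ for two-dimensional Hausdorff measure in $\Sigma$. We call
$S=\partial A$ \emph{outer minimising} if $|\partial B|\ge|S|$ for every
closed set $B\subset\Sigma$ such that $B\supset A$ and $B\setminus A$ is
relatively compact. This forces $\Sigma\setminus A$ to have non-compact
closure, since otherwise $B=\Sigma$ would be a competitor. By the
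divergence theorem, $S$ is outer minimising if it is the first leaf of a
foliation of the non-compact exterior by closed surfaces of non-negative
outward mean curvature.

\begin{theorem}\label{area}
If $S=\partial A$ is outer trapped and outer minimising, then some
$\gamma_x$ is singular, with affine length at most $2/c$.
\end{theorem}

\begin{proof}
Assume (R) and apply Lemma \ref{mirror} with $\Sigma_0=\Sigma$. Then $B$
is closed, $B\supset A$, and $B\setminus A$ is relatively compact.

Let $O\subset S$ be the set of those $x$ for which $\gamma_x$ meets
$\Sigma^*$. The intersection is unique and transverse, and the geodesic
flow is $C^1$. Hence $O$ is open and the intersection point
$F(x)=\gamma_x(b(x))$ is a $C^1$ function of $x\in O$. The set
$Z=\{x\in O: F(x)\notin I^+(A)\}$ is closed in $O$, and
$(\partial B)^*\subset F(Z)$ by Lemma \ref{mirror}(iii).

Fix $x\in Z$. Let $J_1,J_2$ be the Jacobi fields of the family
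$\{\gamma_x\}$ which start from an orthonormal basis $e_1,e_2$ of $T_xS$,
and put $a(\lambda)=\sqrt{\det g(J_i,J_j)}$. The $J_i$ are orthogonal to
$\dot\gamma_x$, and $dF(e_i)$ differs from $J_i(b(x))$ by a multiple of
$\dot\gamma_x$. So the Jacobian of $F$ at $x$ is $a(b(x))$. By Lemma
\ref{var}(i), $a>0$ on $[0,b(x))$. On this interval $\theta=\dot a/a$ is
non-increasing by the Raychaudhuri equation, so $\theta\le-c$. The area
formula now gives
\[
|\partial B|\le\int_Z e^{-c\,b(x)}\,dS(x)<|S| ,
\]
which contradicts the minimising property.
\end{proof}

\subsection{Signature change in the early universe}\label{s31}

In this subsection $\D$ is a past junction, and we use the time reverse of
Theorem \ref{area}. It applies at once to open universes. For example, in
an expanding, spatially flat Robertson--Walker slice, a round sphere
larger than the Hubble radius is past outer trapped and is enclosed by a
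strictly mean convex foliation. Both properties survive small
inhomogeneous perturbations of compact support, and they refer to one
slice only.

For closed universes no trapped surface has to be assumed. Let $n$ be the
future unit normal of $\Sigma$ and $K(X,Y)=g(\nabla_Xn,Y)$. We call
$\Sigma$ \emph{expanding} if $K$ has positive trace on every tangent
$2$-plane. This holds in particular if $K$ is positive definite.

\begin{theorem}\label{cosmo}
Suppose that $N$ has a compact, expanding Cauchy surface $\Sigma$. Then
either $\Sigma$ is diffeomorphic to a spherical space form, or $N$
contains a past singular null geodesic.
\end{theorem}

\begin{proof}
Suppose that $\Sigma$ is not a spherical space form. By geometrisation
$\pi_1(\Sigma)$ is infinite. A closed $3$-manifold with infinite
fundamental group has a finite orientable cover with positive first Betti
number \cite{Agol,AFW}.

The inclusion $\Sigma\subset\bar N$ is a homotopy equivalence, so every
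covering of $\Sigma$ extends to a covering of $\bar N$. The lift of
$\Sigma$ is a Cauchy surface (cf.\ \cite{GL}), the lift of $\D$ is a past
junction, and singular geodesics project to singular geodesics. We may
therefore assume that $\Sigma$ is oriented and that there is a surjection
$\xi:\pi_1(\Sigma)\to\Z$.

The homology class Poincar\'e dual to $\xi$ contains an integral cycle of
least mass. It has the form $C=\sum n_jS_j$, where $n_j\ge1$ and the $S_j$
are finitely many disjoint, connected, smooth, closed, oriented minimal
surfaces \cite{Fed}. Let $\pi:\tilde\Sigma\to\Sigma$ be the infinite cyclic
cover defined by $\xi$, and let $\sigma$ generate its deck group.

Loops in $\tilde\Sigma$ have zero intersection number with $\pi^{-1}(C)$.
Counting intersections along paths thus defines a locally constant
function $u:\tilde\Sigma\setminus\pi^{-1}(C)\to\Z$. It jumps by $n_j$
across each component of $\pi^{-1}(S_j)$, and $u\circ\sigma=u+1$ for a
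suitable choice of $\sigma$. In particular the deck group permutes these
components freely and transitively, so each is a copy of $S_j$. Exactly
$n_j$ of them have $u\le0$ on one side and $u\ge1$ on the other. Let $A$
be the closure of $\{u\le0\}$. Then $S=\partial A$ is a smooth compact
minimal surface, $\pi_*S=C$, and $|S|$ equals the mass of $C$.

Let $B\supset A$ be closed, with $B\setminus A$ relatively compact and
$|\partial B|<\infty$. Then $B$ has finite perimeter. Its boundary current
has mass at most $|\partial B|$ and projects to a cycle homologous to $C$.
Hence $|\partial B|\ge|S|$, and $S$ is outer minimising.

Let $\nu$ be the outward unit normal of $S$ in $\tilde\Sigma$. Since $S$
is minimal, $\theta_S(-n+\nu)=-\tr_SK<0$. The time reverse of Theorem
\ref{area} completes the proof.
\end{proof}

For $\D=\emptyset$ and positive definite $K$ this is the theorem of
Galloway and Ling \cite{GL}. Theorem \ref{cosmo} shows that signature
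change creates no new exceptions to it, even if the universe inflates.

\begin{example}
Half of de Sitter space, joined to a hemisphere of $S^4$, is expanding and
has no singular geodesics. So the exception in Theorem \ref{cosmo} is
needed. The Nariai metric $-dt^2+\cosh^2t\,d\varphi^2+d\Omega^2$, $t>0$, on
$\R^+\times S^1\times S^2$ can be joined at $t=0$ to the product of a
hemisphere with $S^2$. It has no singular geodesics, and $K$ has
non-negative trace on all $2$-planes. So the strict inequality is needed
as well.
\end{example}

\subsection{Signature change inside black holes}\label{s32}

In gravitational collapse the minimising property can be replaced by a
condition on the initial data. An \emph{ordinary end} of a Cauchy surface
$\Sigma_0$ is a closed domain $\E\cong S_0\times[0,\infty)$, with $S_0$ a
closed surface, which has the following property. If
$\rho:\E\to[0,\infty)$ is the projection, then $\theta\le0$ on each level
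set of $\rho$ for the \emph{ingoing} future null normal, that is, the one
pointing towards smaller $\rho$. The large coordinate spheres of an
asymptotically flat end form an ordinary end.

\begin{theorem}\label{bh}
Let $\E$ be an ordinary end of a Cauchy surface $\Sigma_0$. Let
$S=\partial A$ be outer trapped, with $A\subset J^+(\Sigma_0)$. Suppose
that $J^-(A)\cap\E$ is compact, as it is whenever $A$ is compact, and that
\begin{equation}\label{access}
J^+(A)\cap J^+(\E)\cap N\ne\emptyset .
\end{equation}
Then some $\gamma_x$ is singular, with affine length at most $2/c$.
\end{theorem}

Condition (\ref{access}) says that at least one signal from outside can
reach the future of the trapped region.

\begin{proof}
Assume (R) and let $B$ be as in Lemma \ref{mirror}. By part (i) of that
lemma $B\cap\E$ is compact. By (\ref{access}) and part (ii), $\E$ meets
the interior of $B$. So $\rho$ attains a maximum $\rho_1>0$ on $B\cap\E$,
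at a point $y$ say.

The surface $P=\{\rho=\rho_1\}$ contains no interior point of $B$. Hence
$P^*\cap I^+(A)=\emptyset$ by part (ii), and $y^*=\gamma_x(b)$ by part
(iii). The geodesic $\gamma_x$ meets $P^*$ orthogonally, since otherwise
it could be deformed into a timelike curve from $x$ to $P^*$.

The reflected curve $\eta(\lambda)=\gamma_x(b-\lambda)^*$ is a future
directed null geodesic. It leaves $P$ orthogonally at $y$ and reaches
$J^+(A)\cap\D$. So $J^-(z)\cap\Sigma_0\subset B$ for all $z\in\eta$ close
to $y$. If $\eta$ were outgoing, these sets would contain points with
$\rho>\rho_1$. Thus $\eta$ is ingoing, and
\[
\theta_{P^*}(\dot\gamma_x(b))=-\theta_P(\dot\eta(0))\ge0 .
\]
Lemma \ref{var}(ii) now gives
$-c\ge\int_0^b\Ric(\dot\gamma_x,\dot\gamma_x)\,d\lambda\ge0$, a
contradiction.
\end{proof}

Collapse is usually assumed to start from data without anti-trapped
spheres. For such data (\ref{access}) is automatic.

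\begin{corollary}\label{collapse}
Suppose that a Cauchy surface $\Sigma_0$ can be identified with $\R^3$ so
that all spheres centred at the origin have non-positive ingoing
expansion. If a compact domain $A\subset J^+(\Sigma_0)$ in some Cauchy
surface has outer trapped boundary, then $N$ contains a singular null
geodesic.
\end{corollary}

\begin{proof}
For $p\in I^+(A)\cap N$ the set $I^-(p)\cap\Sigma_0$ is open and non-empty.
So it meets the complement $\E$ of a sufficiently small open ball about
the origin, and Theorem \ref{bh} applies.
\end{proof}

Without signature change, an outer trapped surface with non-compact
exterior already implies incompleteness \cite{AMMS}. With signature change
some further hypothesis, such as those of Theorems \ref{area} and
\ref{bh}, is necessary.

\begin{example}
Let $N$ be the part of the Kruskal spacetime to the past of the time
symmetric slice $\D$, joined along $\D$ to half of the Euclidean
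Schwarzschild solution. Every future directed causal geodesic of $N$ ends
on $\D$. Yet a symmetry sphere in the left exterior is outer trapped, if
$A$ is the part of a Cauchy surface to its left. It is not outer
minimising, and the future of $A$ in $N$ receives no signal from the right
exterior.
\end{example}

We finally show that $\theta_S<0$ cannot be weakened to $\theta_S\le0$.
The construction uses a de Sitter core inside a Reissner--Nordstr\"om
solution (cf.\ \cite{LZ}) and a generalised Vaidya metric \cite{WW}. See
\cite{Bor} for the formation of extremal regular black holes without
signature change.

\begin{proposition}\label{extremal}
There is a transverse type changing spacetime with smooth energy momentum
tensor and the following properties.
\begin{itemize}
\item[(i)] The Lorentzian region $N$ satisfies the dominant energy
condition. It has an asymptotically flat Cauchy surface as in Corollary
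\ref{collapse}, on which all the spheres have positive outgoing expansion.
\item[(ii)] An extremal Reissner--Nordstr\"om horizon forms. Its cross
sections have vanishing outgoing expansion, and $\D$ lies inside the black
hole.
\item[(iii)] Every future directed causal geodesic of $N$ is future
complete or ends on $\D$. The Riemannian region, with its boundary $\D$,
is complete and has bounded curvature.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The mass function.} For small $\epsilon>0$ choose a smooth function
$w>0$ with
\[
w=1\ \ (r\le1-\epsilon),\qquad w=r^{-4}\ \ (r\ge1+\epsilon),\qquad
-4\le rw'/w\le0 .
\]
It is obtained by mollifying $\min(0,-4\log r)$ as a function of $\log r$
and exponentiating. Define $r_0$ by $2/r_0=\int_0^\infty x^2w\,dx$, so
that $r_0\to3/2$ as $\epsilon\to0$. Put
\[
f_1(r)=1-\frac{r_0^2}{r}\int_0^rx^2w(x)\,dx .
\]
For $r\ge1+\epsilon$ we get $f_1=(1-r_0/r)^2$. For $r\le1+\epsilon$ we
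have $f_1\ge1-r_0^2(1+\epsilon)^2/3$, which is positive for small
$\epsilon$. So $0\le f_1\le1$, and the only zero of $f_1$ is the double
zero $r_0$.

Let $\ell(v)$ be smooth and non-decreasing, with $\ell=1/2$ for $v\le0$
and $\ell=1$ exactly for $v\ge1$. On $\R^4$ consider
\[
g=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{2m}{r},\qquad
m=\frac{r_0^2}{2}\int_0^rx^2\,w\Bigl(\frac{x}{\ell(v)}\Bigr)dx .
\]
Near $r=0$ this is de Sitter space, so the centre is smooth. Moreover
$f=1-\ell^2(1-f_1(r/\ell))$. Hence $0\le f\le1$, with $f>0$ for $v<1$ and
$f=f_1$ for $v\ge1$.

The Einstein tensor is the sum of $2r^{-2}m_v\,dv^2$ and a diagonal tensor
with density $2m_r/r^2$, radial pressure $-2m_r/r^2$ and tangential
pressure $-m_{rr}/r$ \cite{WW}. The conditions on $w$ give $m_v\ge0$ and
$|rm_{rr}|\le2m_r$. So both summands satisfy the dominant energy
condition.

\emph{Cauchy surfaces.} Choose a smooth function $\beta(r)$ with
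$\beta(0)=0$ and $1\le\beta'\le3/2$, such that $\beta'=1/f_1$ near $0$ and
$\beta'=1$ for large $r$. Put $\zeta=v-\beta(r)$. Future directed causal
vectors satisfy $\dot v\ge0$, $\dot r\le f\dot v/2$ and
$r^2|\dot\omega|^2\le f\dot v^2-2\dot v\dot r$, where $\omega\in S^2$. So
$\dot v$, $|\dot r|$ and $r|\dot\omega|$ are bounded by a fixed multiple
of $\dot\zeta$. The level sets of $\zeta$ are therefore spacelike Cauchy
surfaces of $\R^4$, and they are asymptotically flat.

\emph{The Riemannian core.} For $r<r_0$ put $t=v-\int_0^rdr/f_1$. Where
$v\ge1$ the metric is $-f_1dt^2+dr^2/f_1+r^2d\Omega^2$. The set
$Q=\{r<r_0,\ t\ge2\}$ lies in $\{v\ge2\}$. It is closed, because the
integral diverges at $r_0$. Future directed causal curves cannot leave
$Q$, because $\dot r\le f_1\dot v/2$ and $t$ increases along them. Put
$N=\R^4\setminus Q$ and $\D=\partial Q$.

Since $\zeta\ge2-\beta(r_0)$ on $Q$, the lower level sets of $\zeta$ are
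Cauchy surfaces of $N$. Take $\Sigma_0=\{\zeta=-\beta(r_0)\}$. On it
$f>0$, and the spheres have expansions $-2/r$ and $f/r$. The sphere
$\{v=3/2,\ r=r_0\}$ lies on a later Cauchy surface and has outgoing
expansion zero.

On the side $t<2$ of $\D$ define $\tau<0$ by $t=2-\frac23(-\tau)^{3/2}$.
Then
\[
g=\tau f_1\,d\tau^2+dr^2/f_1+r^2d\Omega^2 .
\]
We replace $Q$ by the region $\tau\ge0$, $r<r_0$, with this metric. The
result is transverse type changing. On both sides of $\D$ the curvature
operator is diagonal, with eigenvalues $-f_1''/2$, $-f_1'/2r$ and
$(1-f_1)/r^2$. So the curvature is bounded in the core, and the Einstein
tensor is smooth across $\D$. The metric $dr^2/f_1+r^2d\Omega^2$ on
$\{r<r_0\}$ is complete, and hence so is the core, which is a warped
product over it.

\emph{Geodesics.} The set $J^+(p)\cap\{v\le1\}$ is compact for each $p$,
so every future inextendible causal geodesic enters $\{v>1\}$. Suppose
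that it then reaches $r<r_0$. Its spatial length in the complete metric
$f_1^{-1}(dr^2/f_1+r^2d\Omega^2)$ is bounded by the increase of $t$. So it
must arrive at $t=2$, that is, at $\D$.

Otherwise it stays in $r\ge r_0$. It has constants of motion
$E=f_1\dot v-\dot r\ge0$ and $L$, and
\[
\dot r^2=E^2-f_1(\kappa+L^2/r^2),\qquad \kappa\in\{0,1\}.
\]
If $E=0$, it is a generator of the horizon, on which $v$ is an affine
parameter because $f_1'(r_0)=0$. So it is complete. Let $E>0$ and suppose
that the affine length is finite. Then $r$ has a finite limit. If this
limit exceeds $r_0$, then $\dot v=(E+\dot r)/f_1$ is bounded. If it equals
$r_0$, then $\dot r\to-E$, and $\dot v=(\kappa+L^2/r^2)/(E-\dot r)$ is
again bounded. In both cases the geodesic would have an endpoint, which is
a contradiction.
\end{proof}

The purely Lorentzian metric on $\R^4$ is future incomplete, since the
outgoing radial light rays in $Q$ approach $r=r_0$, $v=\infty$ in finite
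affine time. In this example signature change therefore does remove the
incompleteness of the globally hyperbolic development.

\section{Conclusion}

If the Einstein equation is imposed at $\D$, signature change cannot
remove the incompleteness caused by a trapped surface which is outer
minimising or accessible from outside. Nor can it remove the initial
incompleteness of an expanding closed universe, unless space is a
spherical space form. This extends the conclusions of \cite{KM} from
analytic scalar fields to arbitrary matter obeying the null energy
condition, and from the boundary of a black hole to its whole interior.
The proofs use only Definition \ref{junction}. They therefore apply
equally to the smooth and discontinuous descriptions, and to the orbifold
boundary considered in \cite{HiHo} when it is totally geodesic and $C^2$.

As in Penrose's theorem, we assume global hyperbolicity and obtain
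incompleteness rather than unbounded curvature. Proposition \ref{extremal}
shows that the statement for black holes is false without strict trapping.
In that example the incompleteness which is removed occurs at a Cauchy
horizon, and the matter is defined by its energy momentum tensor. We do
not know whether such a black hole can form from a standard Lagrangian
matter model.

\appendix
\section{Appendix}\label{app}

We prove Lemma \ref{var}. In case (i) let $P$ be the point $\gamma(b)$.
Let $E_1,E_2$ be parallel orthonormal fields along $\gamma$ which are
tangent to $S$ at $\lambda=0$. Consider fields
$V=v^1E_1+v^2E_2+\psi\dot\gamma$ with smooth coefficients, tangent to $S$
at $0$ and to $P$ at $b$, so that $V(b)=0$ in case (i). Put
\[
I(V)=\int_0^b\Bigl(g(\dot V,\dot V)-g(R(V,\dot\gamma)\dot\gamma,V)\Bigr)
d\lambda+\chi_S(V,V)-\chi_P(V,V),
\]
where the last term is absent in case (i). We claim that $I(V)\ge0$.

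Choose a smooth Riemannian metric for which $S$ and $P$ are totally
geodesic near the ends of $\gamma$, and let $\operatorname{Exp}$ be its
exponential map. Let $W$ be parallel along $\gamma$ with
$g(W,\dot\gamma)=1$. For a $C^1$ function $\phi$ with $\phi(0)=\phi(b)=0$,
the curves
\[
\gamma_u(\lambda)=\operatorname{Exp}_{\gamma(\lambda)}
\bigl(uV+\tfrac12u^2\phi W\bigr)
\]
run from $S$ to $P$. The function $e(u,\lambda)=g(\dot\gamma_u,\dot\gamma_u)$
has two $u$-derivatives which are continuous in $(u,\lambda)$. At $u=0$ we
have $e=0$, $\partial_ue=2g(\dot V,\dot\gamma)=0$ and
\[
\tfrac12\partial_u^2e=g(\dot V,\dot V)-g(R(V,\dot\gamma)\dot\gamma,V)
+\frac{d}{d\lambda}g(a_0,\dot\gamma)+\dot\phi .
\]
Here $a_0$ is the acceleration $\nabla_u\partial_u\gamma_u|_{u=0}$ for
$\phi=0$, which is $C^1$ in $\lambda$. At the two ends
$g(a_0,\dot\gamma)$ equals $-\chi_S(V,V)$ and $-\chi_P(V,V)$ respectively.
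So the first three terms on the right have integral $I(V)$, and we can
choose $\phi$ such that the right hand side is the constant $I(V)/b$. Then
$e=u^2I(V)/b+o(u^2)$ uniformly in $\lambda$. If $I(V)$ were negative,
$\gamma_u$ would be timelike for small $u\ne0$, contrary to the
hypothesis. This proves the claim.

In case (i), a focal point in $(0,b)$ would give a field with $I(V)<0$ by
the usual Jacobi argument, which needs only continuity of the curvature.
In case (ii) take $V_i=E_i+\psi_i\dot\gamma$, with $\psi_i(0)=0$ and
$\psi_i(b)$ chosen so that $V_i(b)$ is tangent to $P$. Then
\[
0\le I(V_1)+I(V_2)=\theta_S(\dot\gamma(0))-\theta_P(\dot\gamma(b))
-\int_0^b\Ric(\dot\gamma,\dot\gamma)\,d\lambda ,
\]
as required. \qed

\end{document}
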